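# Doubling for parabolic equations without Carleman estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Escauriaza, Fernández and Vessella on doubling, two-sphere one-cylinder inequalities and Muckenhoupt weights for parabolic inequalities. The leading coefficients are Lipschitz in space and ½-Hölder in time. The proof rests on one Riccati inequality for the Rayleigh quotient of a perturbed harmonic oscillator, and quotes only standard interior regularity. It also gives their space-time doubling estimate, whose constant we show to be of optimal order.

## 1. Introduction

Let $Q_r=B_r\times[0,r^2]\subset\mathbb R^{n+1}$ and $P=\partial_t+\operatorname{div}(A(x,t)\nabla\,\cdot\,)$, where $\lambda|\xi|^2\le A\xi\cdot\xi\le\lambda^{-1}|\xi|^2$. We assume that, in $Q_4$,

$$
|A(x,t)-A(x',t')|\le M\big(|x-x'|^2+|t-t'|\big)^{1/2},\qquad |Pu|\le M(|u|+|\nabla u|). \tag{1}
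$$

We may take $A$ symmetric, since its antisymmetric part contributes only a bounded first-order term. Put

$$
u_0=u(\cdot,0),\qquad \Theta=\int_{Q_4}u^2\Big/\int_{B_1}u_0^2 .
$$

**Theorem** ([EFV, Theorems 2 and 3]). *There is $C=C(n,\lambda,M)$ with the following property. If $u_0\not\equiv0$ in $B_4$, then $\Theta<\infty$ and:*

**(a)** *For $0<r\le\frac12$,*
$$\int_{B_{2r}}u_0^2\le (C\Theta)^C\int_{B_r}u_0^2 .$$

**(b)** *For $0<r\le\frac12$ and $\beta=C\log(1/r)$,*
$$\int_{B_1}u_0^2\le\Big(\int_{B_r}u_0^2\Big)^{\frac1{1+\beta}}\Big(C\int_{Q_4}u^2\Big)^{\frac\beta{1+\beta}} .$$

**(c)** *$|u_0|$ is a Muckenhoupt weight in $B_{1/2}$: it is doubling and satisfies a reverse Hölder inequality.*

**(d)** *For $L=\log(C\Theta)$ and $0<r\le(CL)^{-1/2}$,*
$$\int_{Q_{2r}}u^2\le e^{CL\log(CL)}\min\Big\{r^2\int_{B_r}u_0^2,\ \int_{Q_r}u^2\Big\}.$$

### Previous proofs

For variable coefficients, [EFV] refines the Carleman inequality of Escauriaza and Fernández [EF, F], and refers to those papers for most of its proof. Vessella [V] gave a simplified proof of the Carleman inequality, and Arya and Banerjee [AB] gave a proof by a different conjugation. These are the simplest routes to the theorem that I know. Koch and Tataru [KT] obtained strong unique continuation for rougher coefficients, also by Carleman estimates.

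Frequency-function arguments are known when the leading part is the Laplacian; see [P], [EFV, §2], [CK] and [KL]. The authors of [EFV] remark that, with extra work, this method covers time-independent $A$. For general $A$, the almost-monotonicity theorems of [HJ] and [HKM] take a doubling bound as a hypothesis.

### What is new

We prove the full theorem by a direct frequency argument. There are two new points.

1. **The Riccati inequality (13).** The terms caused by the variable coefficients are too large to be bounded by the Dirichlet energy. They are, however, controlled by $\|Sw\|$, where $w$ is the solution in similarity variables and $S$ is a perturbed harmonic oscillator. By Pythagoras, $\|Sw\|^2$ is a term involving the frequency plus exactly the positive term in the derivative of the frequency.
2. **The lower bound (10).** It takes one line, comparing two Gaussian widths by Cauchy–Schwarz.

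The first point removes the Carleman inequality, along with its weight defined by an ODE, its logarithmic tail estimates and its boundary terms. The second removes the fundamental solution and Aronson's bounds. Part (d) comes from the same estimate as (a)–(c), with no second argument at later times. Section 4, which is not needed for the proof, addresses the question of optimality of (d) raised in [EFV].

Several ingredients are borrowed. The Gaussian frequency is Poon's [P]. Similarity variables were used for unique continuation by Chen [C] and, with a Dirichlet quotient, by Camliyurt and Kukavica [CK]. Splitting into symmetric and antisymmetric parts is classical in logarithmic convexity [AN, Ph]. Freezing $A$ at $t=0$ comes from [EF]. The shift $t+a$, the choice of a starting time by averaging, and the passage from a frequency bound to (a)–(d) follow ideas of [EFV]. Everything we need from these sources is proved below.

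### The quoted regularity

By (1), $u$ solves a linear equation with bounded lower-order coefficients. Interior parabolic regularity [L, Chapters VI–VII], with time reversed, gives

$$
u_t,\ \nabla^2u\in L^2(Q_3),\qquad \sup_{Q_3}(|u|+|\nabla u|)\le C_0(n,\lambda,M)\,\|u\|_{L^2(Q_4)}. \tag{2}
$$

## 2. The main estimate

**Proposition.** *There is $\varepsilon=\varepsilon(n)\in(0,1)$ with the following property. Suppose that (1) holds in $B_3\times[0,1]$ with $M=\varepsilon$, that $u_t,\nabla^2u\in L^2$ there, and that $A$ is symmetric with $A(0,0)=I$. Suppose also that, for some $K\ge1$,*

$$
\sup_{0\le t\le1}\int_{B_3}(u^2+|\nabla u|^2)\,dx\le1,\qquad \int_{B_1}u_0^2\ge e^{-K}.
$$

*Put $T=\varepsilon^2/K$ and $\Lambda=48/T$. Then for $0<r\le R\le1$ and $0\le t\le T$,*

$$
\int_{B_R}(u^2+r^2|\nabla u|^2)(x,t)\,dx\le4\Lambda^2e^{2\Lambda R^2/r^2}\Big(1+\frac{8\Lambda t}{r^2}\Big)^{\Lambda}\int_{B_r}u_0^2 .
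$$

In this section $C$ depends only on $n$, never on $\varepsilon$, and we decrease $\varepsilon$ finitely many times. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb R^n,dy)$.

Let $S_0=-\Delta+|y|^2$. For compactly supported $w\in H^2(\mathbb R^n)$, integration by parts gives

$$
\begin{aligned}
\|w\|_1^2&:=\|\nabla w\|^2+\||y|w\|^2=\langle S_0w,w\rangle=\|(\nabla+y)w\|^2+n\|w\|^2,\\
\|w\|_2^2&:=\|\nabla^2w\|^2+2\||y|\nabla w\|^2+\||y|^2w\|^2=\|S_0w\|^2+2n\|w\|^2 .
\end{aligned}
$$

Consequently

$$
\sqrt n\,\|w\|\le\|w\|_1\le\|S_0w\|\le\|w\|_2\le\sqrt3\,\|S_0w\|. \tag{3}
$$

### Step 1. Similarity variables

Let $f=\psi u$, where $\psi\in C_c^\infty(B_3)$, $0\le\psi\le1$ and $\psi=1$ on $B_2$. Given $a>0$, consider times $t\ge0$ with $\tau:=t+a\le1$, and put $\delta=\varepsilon\sqrt\tau$. Substitute $x=2\sqrt\tau\,y$ and define

$$
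(Uh)(y)=(4\tau)^{n/4}e^{-|y|^2/2}h(x),\qquad w=Uf .
$$

Then

$$
\|Uh\|^2=\int h^2e^{-|x|^2/(4\tau)}dx,\qquad 2\sqrt\tau\,U(\nabla_xh)=(\nabla+y)Uh .
$$

Write $A=I+E+F$, where $E=A(x,0)-I$ and $F=A(x,t)-A(x,0)$ are regarded as functions of $(y,t)$. Note that $2\tau E_t=(y\cdot\nabla)E$. In the region $|x|<3$, which contains the support of $w$, (1) gives

$$
\delta|y|\le2\varepsilon,\qquad |E|+\tau|E_t|\le C\delta|y|,\qquad |\nabla E|+|F|+|\nabla F|\le C\delta. \tag{4}
$$

By the chain rule,

$$
4\tau\,U(Pf)=4\tau w_t-nw-2y\cdot(\nabla+y)w+(\nabla+y)\cdot(I+E+F)(\nabla+y)w .
$$

Expanding the terms with $I$ and $E$, we obtain

$$
4\tau w_t=Sw-Zw+g, \tag{5}
$$

where, with $b=Ey$,

$$
\begin{aligned}
Sw&=S_0w-\operatorname{div}(E\nabla w)-(Ey\cdot y)w,\\
Zw&=2b\cdot\nabla w+(\operatorname{div}b)w,\\
g&=4\tau\,U(Pf)-(\nabla+y)\cdot F(\nabla+y)w .
\end{aligned}
$$

The operator $S$ is symmetric and $Z$ is antisymmetric. Set

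$$
H=H_a(t)=\|w\|^2,\qquad D=\langle Sw,w\rangle .
$$

These functions are absolutely continuous and can be differentiated by the product rule. This follows by smooth approximation of $w$, since $w_t,\nabla^2w\in L^2$ and $E$ is Lipschitz in $(y,t)$. Relations involving $w_t$ or $\nabla^2w$ are understood for almost every $t$.

By (4), we have $|D-\|w\|_1^2|\le C\varepsilon\|w\|_1^2$ and $\|(S-S_0)w\|\le C\varepsilon\|w\|_2$. For small $\varepsilon$, (3) therefore gives

$$
\|w\|_1^2\le2D,\qquad \|w\|_2\le2\|Sw\|. \tag{6}
$$

To estimate $g$, note that

$$
|Pf|\le\varepsilon(|f|+|\nabla f|)+C(|u|+|\nabla u|)\mathbf 1_{B_3\setminus B_2},
$$

and that $e^{-|x|^2/(4\tau)}\le e^{-1/\tau}$ outside $B_2$. Together with (3) and (4), this yields

$$
\|g\|\le C\delta\|w\|_2+C\tau e^{-1/(2\tau)}, \tag{7}
$$

$$
|\langle g,w\rangle|\le C\delta\|w\|_1^2+C\tau e^{-1/\tau}. \tag{8}
$$

For (8) we integrated the term with $F$ by parts, which turns it into $\langle F(\nabla+y)w,(\nabla-y)w\rangle$.

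### Step 2. A lower bound for $H$

Pairing (5) with $w$ gives

$$
2\tau H'=\langle w,Sw+g\rangle=D+\langle g,w\rangle. \tag{9}
$$

By (6) and (8), it follows that $H_a'\ge-Ce^{-1/(t+a)}$ for every shift $a$.

From now on let $\tau=t+a\le3T$. Apply the last inequality on $[0,t]$ with the shift $a'=a+\tau$, for which $a'\ge\tau$ and $t+a'=2\tau\le 1$. Since $\int f^2dx\le1$, Cauchy–Schwarz gives the first inequality in

$$
H_a(t)^{1/2}\ge H_{a'}(t)\ge H_{a'}(0)-Ce^{-\frac1{2\tau}}\ge e^{-K-\frac1{4\tau}}-Ce^{-\frac1{2\tau}}\ge e^{-\frac1{2\tau}}. \tag{10}
$$

The last inequality holds because $\frac1{4\tau}\ge\frac K{12\varepsilon^2}\ge K+\log(C+1)$ for small $\varepsilon$.

We can now define the **frequency** $N=D/H$. By (3) and (6), $N\ge\frac12$. Since $e^{-1/(2\tau)}\le\|w\|$ and $\tau\le2\delta$, the last terms in (7) and (8) are absorbed by the preceding ones. In particular, $|\langle g,w\rangle|\le D/2$. Hence, by (6) and (9),

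$$
\|g\|\le C\delta\|Sw\|,\qquad \frac N4\le\frac{\tau H'}H\le N. \tag{11}
$$

### Step 3. The Riccati inequality

Differentiating $D$ and using (5), we get $2\tau D'=\langle Sw,Sw+g\rangle+J$, where

$$
J=2\tau\int\big(E_t\nabla w\cdot\nabla w-(E_ty\cdot y)w^2\big)dy-\langle Sw,Zw\rangle .
$$

To estimate $J$, write $S=-\operatorname{div}(m\nabla)+V$, with $m=I+E$ and $V=|y|^2-Ey\cdot y$. With $w_i=\partial_iw$ and repeated indices summed, integration by parts gives

$$
\langle Sw,2b\cdot\nabla w\rangle=\int\Big(2m_{ij}(\partial_jb_k)w_iw_k-\operatorname{div}(m_{ij}b)\,w_iw_j-\operatorname{div}(Vb)\,w^2\Big)dy .
$$

By (4),

$$
|b|+|y||\nabla b|\le C\delta|y|^2,\qquad |m|+|y||\nabla m|\le C,\qquad |V|+|y||\nabla V|\le C|y|^2 .
$$

Thus both integrals above are bounded in absolute value by

$$
C\delta\int|y|\big(|\nabla w|^2+|y|^2w^2\big)dy\le C\delta\|w\|_1\|w\|_2 .
$$

The remaining term satisfies $|\langle Sw,(\operatorname{div}b)w\rangle|\le C\delta\|Sw\|\|w\|_1$. So (6) gives

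$$
|J|\le C\delta\sqrt{NH}\,\|Sw\|. \tag{12}
$$

Now let $v=Sw-Nw$. It is orthogonal to $w$, so

$$
\|Sw\|^2=\|v\|^2+N^2H .
$$

In particular, $\sqrt{NH}\le N^{-1/2}\|Sw\|$. The quotient rule, (9), (11) and (12) give

$$
\begin{aligned}
2\tau HN'&=\langle Sw-Nw,\,Sw+g\rangle+J\\
&=\|v\|^2+\langle v,g\rangle+J\\
&\ge\tfrac12\|v\|^2-\tfrac12\|g\|^2-|J|\\
&\ge\tfrac12\|v\|^2-C\big(\delta^2+\delta N^{-1/2}\big)\big(\|v\|^2+N^2H\big).
\end{aligned}
$$

Since $\delta\le\varepsilon$ and $N\ge\frac12$, the total coefficient of $\|v\|^2$ is nonnegative for small $\varepsilon$. Therefore

$$
\boxed{\,N'\ge-C\big(\varepsilon^2N^2+\varepsilon\,\tau^{-1/2}N^{3/2}\big)\,}\qquad\text{for }\tau\le3T. \tag{13}
$$

### Step 4. The frequency is bounded

Let $0<a\le T$. We have $H(2T)\le1$, and $H(T)\ge e^{-1/T}$ by (10). So (11) gives

$$
\frac1{12T}\int_T^{2T}N\,dt\le\log\frac{H(2T)}{H(T)}\le\frac1T .
$$

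Hence $N(t_0)\le12/T$ for some $t_0\in[T,2T]$.

We claim that $N<24/T$ on $[0,t_0]$. Otherwise, let $t_1$ be the last time before $t_0$ at which $N=24/T$. Then $N\le24/T$ on $[t_1,t_0]$, and integrating (13) gives

$$
\frac{12}T\le N(t_1)-N(t_0)\le C\big(\varepsilon^2T^{-2}\cdot T+\varepsilon T^{-3/2}\cdot T^{1/2}\big)\le\frac{C\varepsilon}T .
$$

This is false for small $\varepsilon$, which we now fix. By (6) and (11), we conclude that

$$
\|w\|_1^2\le\Lambda H(t)\le\Lambda(1+t/a)^\Lambda H(0)\qquad(0\le t\le T,\ 0<a\le T). \tag{14}
$$

### Step 5. From Gaussians to balls

Take $a=r^2/(8\Lambda)\le T$. At $t=0$, the set $\{|x|\ge r\}$ is $\{|y|^2\ge2\Lambda\}$. Since $\||y|w\|^2\le\Lambda\|w\|^2$, this set carries at most half of $\|w\|^2$. Thus $H(0)\le2\int_{B_r}u_0^2$, and (14) gives

$$
\int(f^2+4\tau|\nabla f|^2)e^{-|x|^2/(4\tau)}dx\le\|w\|_1^2\le2\Lambda(1+t/a)^\Lambda\int_{B_r}u_0^2 .
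$$

Restrict the left side to $B_R$, where $f=u$, and use $4\tau\ge4a=r^2/(2\Lambda)$. This proves the Proposition. ∎

## 3. Proof of the Theorem

Constants now depend on $n,\lambda,M$. Assume first that $\Theta<\infty$. Normalize $\|u\|_{L^2(Q_4)}=1/C_0$, so that $|u|+|\nabla u|\le1$ in $Q_3$ by (2). Then $\int_{B_1}u_0^2=1/(C_0^2\Theta)$, and in particular $\Theta\ge1/C$.

**Rescaling.** For $|z|\le1$, put $\Gamma=A(z,0)^{1/2}$ and

$$
\tilde u(x,t)=|B_3|^{-1/2}u(z+\kappa\Gamma x,\kappa^2t),\qquad \tilde A(x,t)=\Gamma^{-1}A(z+\kappa\Gamma x,\kappa^2t)\Gamma^{-1}.
$$

Then $\tilde A(0,0)=I$, and (1) holds for $\tilde u,\tilde A$ with constant $C\kappa$. Fix $\kappa>0$ with $C\kappa\le\varepsilon$ and $3\kappa\le\sqrt\lambda$, and put $\rho=\kappa\sqrt\lambda$. The image of $B_s$ under $x\mapsto z+\kappa\Gamma x$ lies between $B_{\rho s}(z)$ and $B_{\rho s/\lambda}(z)$.

Apply the Proposition to $\tilde u$, with inner radius $\lambda r/\rho$ and outer radius $2r/\rho$. We find that if $K\ge1$ and

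$$
\int_{B_\rho(z)}u_0^2\ge e^{-K}, \tag{15}
$$

then, for $0<r\le\rho/2$ and $0\le t\le1/(CK)$,

$$
\int_{B_{2r}(z)}(u^2+r^2|\nabla u|^2)(x,t)\,dx\le\Big(2+\frac{Kt}{r^2}\Big)^{CK}\int_{B_r(z)}u_0^2. \tag{16}
$$

**All centres and radii.** Taking $t=0$ and $r=\rho/2$, we see that (15) implies $\int_{B_{\rho/2}(z)}u_0^2\ge e^{-CK}$. This has two consequences. First, (16) extends to $\rho/2<r\le1$, because its left side is at most $C$. Second, (15) passes from $z$ to any $z'$ with $|z'-z|\le\rho/2$, with $CK$ in place of $K$.

Covering $B_1$ by balls of radius $\rho$, we find one centre $z\in\overline{B_1}$ at which (15) holds with $K=\log(C\Theta)\ge1$. Any other centre in $\overline{B_1}$ is reached in at most $\lceil4/\rho\rceil$ steps. After enlarging the constant in (16), we conclude:

*Inequality (16) holds with this $K$ for all $|z|\le1$, $0<r\le1$ and $0\le t\le1/(CK)$.*

**Proof of (a).** Take $z=0$ and $t=0$ in (16).

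**Proof of (b).** Iterate (a) $\lceil\log_2(1/r)\rceil\le3\log(1/r)$ times. With a larger $C$, this gives $\int_{B_1}u_0^2\le(C\Theta)^\beta\int_{B_r}u_0^2$. Insert the definition of $\Theta$ and rearrange.

**Proof of (c).** For $|z|\le1$ and $r\le1$, let $\mu_q=\big(|B_r|^{-1}\int_{B_r(z)}|u_0|^q\big)^{1/q}$, and put $p=2+2/n$. Sobolev's inequality and (16) give $\mu_p\le e^{CK}\mu_2$. Hölder's inequality gives $\mu_2\le\mu_1^\theta\mu_p^{1-\theta}$ with $\theta=1/(n+2)$. Together they yield the reverse Hölder inequality $\mu_p\le e^{CK}\mu_1$.

By Cauchy–Schwarz and (16), the mean of $|u_0|$ over $B_{2r}(z)$ is at most $e^{CK}\mu_2$. Since $\mu_2\le\mu_p\le e^{CK}\mu_1$, the weight $|u_0|$ is doubling.

**Proof of (d).** If $4r^2\le1/(CK)$, integrating (16) over $0\le t\le4r^2$ gives

$$
\int_{Q_{2r}}u^2\le4(2+4K)^{CK}r^2\int_{B_r}u_0^2 .
$$

By (a), and by (2) rescaled to $Q_r$,

$$
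r^2\int_{B_r}u_0^2\le e^{CK}r^2\int_{B_{r/2}}u_0^2\le Ce^{CK}\int_{Q_r}u^2 .
$$

These two bounds prove (d).

**Finiteness of $\Theta$.** Suppose that $u_0$ vanishes on $B_1$ but not on $B_4$. Let $s\in[1,4)$ be maximal with $u_0=0$ on $B_s$. Put $h=(4-s)/4$ and take any $z$ with $|z|=s-h/2$. The function $u(z+hx,h^2t)$ satisfies our hypotheses in $Q_4$ and vanishes on $B_{1/2}\times\{0\}$. It must then vanish on $B_1\times\{0\}$, since otherwise (a) would apply with $r=\frac12$ and fail. Hence $u_0=0$ on $B_{s+h/2}$, a contradiction. ∎

## 4. The constant in (d) has optimal order

For $n\ge2$, the factor in (d) cannot be replaced by $e^{o(L\log L)}$ uniformly over the stated range of $r$, even when $P=\partial_t+\Delta$. To see this, let

$$
\phi(x,t)=\operatorname{Re}\big(t^{-1/2}e^{(x_1+5i)^2/(4t)}\big)=t^{-1/2}e^{(x_1^2-25)/(4t)}\cos\frac{5x_1}{2t}\qquad(t>0),
$$

and $\phi=0$ for $t\le0$. This is a smooth bounded solution of $P\phi=0$ in $B_4\times\mathbb R$. Fix a small $\eta>0$. For large integers $k$, put

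$$
r=\eta/\sqrt k,\qquad u(x,t)=\operatorname{Re}(x_1+ix_2)^k+\phi(x,t-r^2).
$$

By homogeneity of the first term and boundedness of the second, $\Theta\sim16\cdot4^{2k+n}$. So $L$ is comparable to $k$, and $r$ lies in the range of (d) if $\eta$ is small enough. The second term vanishes in $Q_r$, and so

$$
\int_{Q_r}u^2=r^2\int_{B_r}u_0^2\le Cr^{2k}=e^{-k\log k+O(k)}.
$$

On the subset $\{|x|\le r^2/5,\ 2r^2\le t\le3r^2\}$ of $Q_{2r}$, we have

$$
u\ge\tfrac12e^{-25/(4r^2)}-r^{2k}\ge e^{-O(k)}.
$$

Thus $\int_{Q_{2r}}u^2\ge e^{-O(k)}$, and the factor in (d) must be at least $e^{k\log k-O(k)}$ for either term of the minimum.
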